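\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE\bf Nonsingular vacuumless monopoles with torsion.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
Vacuumless global monopoles are constructed as solutions of the full nonlinear Einstein--Cartan equations, with torsion generated by the Higgs triplet through a Nieh--Yan coupling. For every decreasing potential that is log-convex in $|\Phi|^2$, and for a class of couplings that includes the quadratic one at any strength, a monopole exists if and only if $-V''(0)>\frac{32\pi}{3}G_NV(0)$. It is unique, has a horizon and is linearly stable under spherical perturbations. Its extension across the horizon is geodesically complete, and its torsion is smooth, with no string singularity. For power-law potentials the field at the horizon is Planckian, uniformly in the symmetry breaking scale. The results include general relativity, where they prove the picture found numerically by Cho and Vilenkin.
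\end{abstract}
\vspace{0.5cm}
\begin{center}
PACS numbers: 04.20.Jb, 04.20.Dw, 04.50.Kd, 11.27.+d
\end{center}
\newpage

\section{Introduction}

Cho and Vilenkin \cite{CV1} showed that topological defects can form when the Higgs potential decreases monotonically and has no minimum. They computed the field of such a vacuumless monopole in linearized gravity, and numerical integration for one potential showed a horizon of de Sitter type \cite{CV2}. Garcia de Andrade \cite{GA} added a prescribed torsion to vacuumless walls and monopoles in the linear approximation, and found a string singularity in the monopole torsion. Weak field treatments in other theories followed \cite{R}. The linear approximation always fails at large distance from a power-law vacuumless monopole, because the Newtonian potential grows without bound. We know of no proof that the nonlinear solution exists, with or without torsion, and of no determination of what lies behind its horizon.

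Here we settle these questions for the monopole, with torsion determined by the Cartan equation. In section 2 we set up the model and state the main theorem. Section 3 gives the exact condition for existence, section 4 proves uniqueness and stability, and section 5 proves geodesic completeness. In section 6 the results are applied to the potentials of Cho and Vilenkin and extended to their higher power laws.

\section{Torsionic hedgehogs.}

A scalar field generates torsion when it is coupled to the Nieh--Yan density. This mechanism, and the elimination of torsion that follows, are known from Higgs inflation \cite{SSTZ,LORR}. We use signature $(-+++)$ and units $8\pi G_N=1$. For a triplet $\Phi^a$ put $\sigma=f^2=\Phi^a\Phi^a$ and $V(f)=W(\sigma)$, and take
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12R(\Gamma)+\tfrac12\vartheta(\sigma)\nabla_\mu a^\mu-\tfrac12\partial_\mu\Phi^a\partial^\mu\Phi^a-W(\sigma)\Big].
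\end{equation}
Here $a^\mu=\epsilon^{\mu\nu\lambda\kappa}T_{\nu\lambda\kappa}$ is the axial torsion and $\nabla$ is the Levi-Civita derivative. Up to a divergence, $R(\Gamma)$ is the sum of the Riemannian scalar, $a^2/24$, and nondegenerate quadratic terms in the other two irreducible parts of the torsion. The Cartan equation sets those parts to zero and gives
\begin{equation}
a_\mu=12\,\partial_\mu\vartheta .\label{cartan}
\end{equation}
Thus the torsion is totally skew, and autoparallels coincide with geodesics. Substituting (\ref{cartan}) adds $-3(\partial\vartheta)^2$ to the Lagrangian, so that $(\partial f)^2$ is multiplied by $K=1+24\sigma\vartheta_\sigma^2$.

We take $W>0$ and $\vartheta$ real analytic on $[0,\infty)$ and assume:
\begin{itemize}
\item[(A)] $\ell(\sigma)=-2W_\sigma/W$ is positive and nonincreasing;
\item[(B)] $k(\sigma)=\sigma/K(\sigma)$ is concave.
\end{itemize}
Condition (A) says that $W$ is decreasing and log-convex. Condition (B) holds for $\vartheta=\zeta\sigma$ with any real $\zeta$, and $\zeta=0$ is general relativity.

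Introduce the canonical field $\chi=\int_0^f\sqrt K\,df$ and the function $h(\chi)=\frac12\sigma_\chi=\sqrt k$. Then $h_\chi=k_\sigma$. A positive concave function on $(0,\infty)$ is nondecreasing, so for $\chi\ge0$
\begin{equation}
0\le h_\chi\le1,\qquad h_{\chi\chi}\le0 .\label{h}
\end{equation}

Following \cite{BMP} we write the hedgehog and the metric as
\begin{equation}
\Phi^a=f(\rho)\,n^a,\qquad ds^2=-A\,dt^2+\frac{d\rho^2}{A}+r^2d\Omega^2 ,
\end{equation}
with $r(0)=0$ and $r'(0)=A(0)=1$. A prime on a function of $\rho$ means $d/d\rho$. Define
\[
U=r^2W,\qquad G=\sigma+U,\qquad P=Ar^2\chi',\qquad w=Arr' .
\]
Derivatives of $G$ with respect to $\chi$ are taken at fixed $r$. The field equations are
\begin{align}
P'&=G_\chi=h(2-\ell U),\label{e1}\\
(r^2A')'&=-2U,\label{e2}\\
r''&=-\tfrac12r\chi'^2,\label{e3}\\
w'&=1-G,\label{e4}\\
r'(rA)'&=1-G+\tfrac12Ar^2\chi'^2 .\label{e5}
\end{align}
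Equation (\ref{e5}) is a constraint preserved by (\ref{e1})--(\ref{e3}), and (\ref{e4}) follows from (\ref{e3}) and (\ref{e5}). As noted in \cite{BMP}, $r$ is concave and
\begin{equation}
A'=-\frac{2}{r^2}\int_0^\rho U\,d\rho<0 .\label{Ap}
\end{equation}
Where $r'>0$ we also use $s=\ln r$, $x=\chi_s$ and $\mu=Ar'^2$. Then $P=wx$, $r'=\exp(-\frac12\int_{-\infty}^sx^2ds)$, and
\begin{equation}
\mu_s=1-G-\mu\big(1+\tfrac12x^2\big),\qquad \mu x_s=(G-1)x+G_\chi .\label{areal}
\end{equation}

The singular points are handled by Proposition 1 of \cite{BFM}, in the following form. If $F$, $\tilde F_i$ are analytic and $\lambda_i>0$, the system
\begin{equation}
z\frac{du}{dz}=zF(z,u,v),\qquad z\frac{dv_i}{dz}=-\lambda_iv_i+z\tilde F_i(z,u,v)\label{fuchs}
\end{equation}
has a solution with $u(0)=u_0$, $v(0)=0$ that is analytic in $(z,u_0)$ for small $|z|$. Parameters may be included in $u$. The integrated system is a contraction, so no other solution continuous on one side of $z=0$ has these initial values.

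At the centre, (\ref{areal}) takes this form with $z=r$, $u=\chi/r$ and
\[
v_1=\frac{x-\chi}{r^2},\qquad v_2=\frac{1-\mu}{r^2}-\frac{W(0)}3-\frac{u^2}2,\qquad(\lambda_1,\lambda_2)=(4,3).
\]
The regular solutions therefore form an analytic family labelled by $b=\chi'(0)$. By uniqueness $u$ and $\mu$ are even in $r$, so all fields are analytic in Cartesian coordinates. At a point $\rho_H$ where $A=P=0$ and $r>0$, equations (\ref{e1})--(\ref{e3}) take the form (\ref{fuchs}) with
\begin{equation}
z=\rho-\rho_H,\quad u=(\chi,r,r',r^2A'),\quad v=\Big(\frac Az-A',\ \frac Pz-G_\chi\Big),\quad\lambda_1=\lambda_2=1 .\label{hor}
\end{equation}

By a \emph{monopole} we mean a solution with a regular centre in which $f$ is nondecreasing, and not identically zero, in the static region $0\le\rho<\rho_H$. We require that either $\rho_H=\infty$, or the solution is smooth up to $\rho_H$ with $A(\rho_H)=0$ and $r(\rho_H)>0$. A second regular centre is already excluded by (\ref{Ap}).

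\begin{theorem}
Assume (A) and (B).
\begin{itemize}
\item[(a)] A monopole exists if and only if $\ell(0)>4/3$, that is, $-V''(0)>\frac43V(0)$. It is then unique.
\item[(b)] It has a nondegenerate horizon, $f'>0$ and $r'>0$ on $[0,\rho_H]$, and at the horizon
\begin{equation}
\ell_H(1-\sigma_H)<2<\ell_H\,r_H^2W_H<3\ell_H .\label{bounds}
\end{equation}
\item[(c)] Spherical linear perturbations of the static region have a positive conserved energy and no growing mode.
\item[(d)] The solution is analytic for all $\rho\ge0$, with $r'>0$, and $r,f\to\infty$ as $\rho\to\infty$. Its Kruskal extension is geodesically complete. The polynomial invariants of the Riemann tensor and $a_\mu a^\mu$ are bounded.
\end{itemize}
\end{theorem}

\section{Vacuumless torsionic monopoles.}

For the Mexican hat potential, Maison and Liebling \cite{ML} and Bronnikov, Meierovich and Podolyak \cite{BMP} identified the end of the numerical monopole branch with a zero mode of de Sitter space. That mode accounts for the number $4/3$. We show that for potentials obeying (A) this number is the threshold for solutions of any amplitude. The method is shooting in $b$, as used for the Einstein--Yang--Mills equations \cite{BFM,SWYM}.

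For $b>0$ let $(0,\rho_b)$ be the largest interval on which the solution exists with $A,r',\chi'>0$. We need three identities there. First, (\ref{areal}) and $U_s=U(2-\ell hx)$ give
\begin{equation}
\big[r(3-3\mu-U)\big]_s=r\big(3\sigma+\tfrac32\mu x^2+\ell Uhx\big)>0,\qquad\text{so}\quad U<3(1-\mu).\label{I1}
\end{equation}
Second, for $\sigma<1$ put $\Lambda=2h/(1-\sigma)$, which is strictly increasing in $\chi$. Equations (\ref{e1}) and (\ref{e4}) give
\begin{equation}
(P-\Lambda w)'=-hU\Big(\ell-\frac2{1-\sigma}\Big)-\Lambda_\chi\chi'w .\label{I2}
\end{equation}
By (A), if $\ell(1-\sigma)\ge2$ for one value of $\sigma$, the same holds for all smaller values. Integrating from the centre, we conclude that
\begin{equation}
\ell(1-\sigma)\ge2\ \text{ at a point of }(0,\rho_b]\quad\Longrightarrow\quad P<\Lambda w\ \text{ at that point}.\label{C}
\end{equation}
Third, $D=P-hw$ satisfies
\begin{equation}
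D'+h_\chi\frac{r'}{r}D=h\big(1-h_\chi\mu+\sigma+U-\ell U\big).\label{I3}
\end{equation}

\begin{lemma}
The number $\rho_b$ is finite and the solution is analytic there. Each $b>0$ belongs to exactly one of three sets, defined by the values at $\rho_b$:
\[
B_-:\ P=0<w,\qquad B_+:\ w=0<P,\qquad B_0:\ P=w=0 .
\]
The sets $B_\pm$ are open. For $b\in B_0$ the solution is a monopole with $\rho_H=\rho_b$, and it satisfies (b).
\end{lemma}

\noindent{\it Proof.} If $\sigma$ exceeds $1$ somewhere on $(0,\rho_b)$, then $w'$ stays below a negative constant from there on, so $\rho_b<\infty$. Otherwise $W\ge W(1)$. Concavity of $r$ gives $\int_0^\rho r^2\ge\rho r^2/3$, so $A'\le-\frac23W(1)\rho$ by (\ref{Ap}), and again $\rho_b<\infty$.

Since $r'>0$, equation (\ref{e3}) shows that $\chi'$ is square integrable near $\rho_b$. Hence $\chi$ has a finite limit, and so do $r,r',A,A'$ and $P$. If $A(\rho_b)>0$, the equations are regular at $\rho_b$, and $\chi'$ or $r'$ vanishes there. If $A(\rho_b)=0$, the zero is simple by (\ref{Ap}). Square integrability of $\chi'=P/(Ar^2)$ then forces $P(\rho_b)=0$, and (\ref{hor}) gives analyticity. In both cases $P$ or $w$ vanishes.

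Suppose that $\chi'=0$ and $r'>0$ at $\rho_b$. Since $P>0$ earlier, $P'\le0$ there. If $P'=0$, then $P''=-2h\ell Wrr'<0$, which would make $P$ negative just before $\rho_b$. Hence
\begin{equation}
\chi'(\rho_b)=0,\quad r'(\rho_b)>0\quad\Longrightarrow\quad P'(\rho_b)<0 .\label{trans}
\end{equation}
So for $b\in B_-$ the zero of $\chi'$ is simple and occurs with $A,r'>0$. For $b\in B_+$ the zero of $r'$ is simple by (\ref{e3}) and occurs with $A,\chi'>0$. Both sets are open by continuous dependence.

Let $b\in B_0$. By (\ref{C}), $\ell(1-\sigma)<2$ at $\rho_b$. Also $P'\le0$ there, so $\ell U\ge2$. Together these give $G>1$. The constraint (\ref{e5}) now reads $r'(rA)'=1-G<0$, so $r'>0$, and $w=0$ forces $A=0$. At this horizon $P'=A'r^2\chi'$, so (\ref{trans}) excludes $\chi'=0$. Therefore $\chi'>0$ and $\ell U>2$. Finally (\ref{I1}) gives $U_H<3$. \hfill$\Box$

\medskip
Conversely, every monopole has $b\in B_0$. The value $b=0$ gives $f\equiv0$, and for $b\in B_-$ the function $\chi'$ changes sign in the static region. Suppose that a monopole has $b\in B_+$. Then $r'<0$ beyond $\rho_b$, and concavity makes $\rho_H$ finite. At the horizon (\ref{e5}) gives $1-G=rr'A'>0$. Since $P\ge0$ and $P(\rho_H)=0$, we also have $\ell U\ge2$ there. Thus $\ell(1-\sigma)>2$ at $\rho_H$, and hence at $\rho_b$. This contradicts (\ref{C}), because $w=0<P$ at $\rho_b$.

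We now prove the existence criterion. Suppose first that $\ell(0)\le4/3$. By (A), (\ref{h}) and (\ref{I1}), the right side of (\ref{I3}) is at least $h(1-\mu-U/3+\sigma)>0$. Since $D(0)=0$, it follows that $D(\rho_b)>0$. Every $b$ then lies in $B_+$, and there is no monopole.

Suppose next that $\ell(0)>4/3$, and put $H^2=W(0)/3$ and $m^2=\ell(0)W(0)>4H^2$. As $b\to0$, the triple $(A,r,\chi/b)$ converges in $C^1$ on compact subsets of $[0,1/H)$ to $(1-H^2\rho^2,\rho,\psi)$. In this limit
\[
(A\rho^2\psi')'=(2-m^2\rho^2)\psi,\qquad\text{so}\qquad\big[A\rho^2(\psi-\rho\psi')\big]'=(m^2-4H^2)\rho^3\psi .
\]
Assume that $\psi'>0$ on all of $(0,1/H)$. Then the expression in brackets is positive and increasing, so $\psi\le\rho$. But also $A\rho^2\psi$ stays above a positive constant as $A\to0$, which is impossible. Hence $\psi'$ has a first zero in $(0,1/H)$, and it is simple by the argument for (\ref{trans}). Thus small $b$ lie in $B_-$.

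For large $b$, multiply $\rho$ and $r$ by $b$. This sets the initial slope to $1$ and replaces $W$ by $W/b^2$. In the limit problem $A\equiv1$ and $P'=2h>0$, and the solution continues as long as $r'>0$. If $r'$ never vanished, then $r\le\rho$ and $P\ge c\rho$ for large $\rho$, where $c$ denotes a positive constant from now on. This gives $\chi'\ge c/\rho$, hence $\sigma\to\infty$ and $w'\to-\infty$, a contradiction. So $r'$ has a simple zero with $\chi'>0$, and large $b$ lie in $B_+$.

A half-line is not the union of two disjoint nonempty open sets, so $B_0$ is nonempty. This proves (b) and the existence statement in (a).

\section{Uniqueness and stability of torsionic monopoles.}

Metric perturbations can be eliminated from the spherical stability problem, and for the Mexican hat the resulting operator was studied numerically in \cite{ML}. In flat space, with a potential convex in $|\Phi|^2$, the profile itself controls the second variation \cite{INSZ}. We show that under (A) and (B) the function $h(\chi)$ plays this role in the presence of gravity and torsion, for every value of $b$.

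Vary a solution at fixed $r$ and put $\xi=\delta\chi$. Linearizing the first of equations (\ref{areal}) and using the background equations gives
\[
(\delta\mu+\mu x\xi)_s=-(1+\tfrac12x^2)(\delta\mu+\mu x\xi).
\]
Regularity at the centre therefore implies
\begin{equation}
\delta\mu=-\mu x\xi .\label{dmu}
\end{equation}
The second equation becomes $L\xi=0$, where
\begin{equation}
L\xi=-(Ar^2\xi')'+{\cal V}\xi,\qquad{\cal V}=G_{\chi\chi}+2xG_\chi+(G-1)x^2 .
\end{equation}
Put $q=x/h$. We have $(Ar^2h')'=h_\chi G_\chi+h_{\chi\chi}\mu x^2$ and $G_{\chi\chi}=h_\chi(2-\ell U)+h^2U(\ell^2-2\ell_\sigma)$. Hence
\begin{equation}
Lh=-h_{\chi\chi}\mu x^2-2h^3U\ell_\sigma+h^3\Big[U(q-\ell)^2+4q-(1-\sigma)q^2\Big].\label{Lh}
\end{equation}

\begin{lemma}
For every $b>0$, $Lh>0$ on $(0,\rho_b)$.
\end{lemma}

\noindent{\it Proof.} The first two terms in (\ref{Lh}) are nonnegative by (\ref{h}) and (A). The bracket is positive as long as $(1-\sigma)q\le2$. This holds near the centre, where $q\to1$.

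Suppose that $(1-\sigma)q$ first reaches $2$ at $s=s_1$. There $P=\Lambda w$, so (\ref{C}) gives $\ell(1-\sigma)<2$ and hence $q>\ell$. Also $q_s\ge[2/(1-\sigma)]_s>0$ at $s_1$. By (A), $\ell(1-\sigma)<2$ for all $s\ge s_1$.

We claim that $q_s>0$ for all $s\ge s_1$. From (\ref{areal}),
\begin{equation}
Z:=\mu q_s=2-(1-\sigma)q+U(q-\ell)-\mu h_\chi q^2 .\label{Z}
\end{equation}
At a first zero of $Z$ after $s_1$ we would have $q>\ell$ and $Z_s\le0$. We compute $Z_s$ there using
\[
\sigma_s=2h^2q,\qquad U_s=U(2-\ell h^2q),\qquad\mu_s=rr'A'-\mu x^2\le-\mu h^2q^2,
\]
together with $\ell_s\le0$ and $(h_\chi)_s\le0$. The result is
\[
Z_s\ge2U(q-\ell)+h^2q\big[2q+\mu h_\chi q^3-\ell U(q-\ell)\big].
\]
On the other hand, $Z=0$ gives
\[
\ell U(q-\ell)=\ell\mu h_\chi q^2+\ell(1-\sigma)q-2\ell<\mu h_\chi q^3+2q .
\]
So $Z_s>0$, and this contradiction proves the claim.

For $s\ge s_1$ we thus have $q>\ell$ and, by (\ref{Z}), $U(q-\ell)>(1-\sigma)q-2$. Multiplying by $q-\ell$ gives
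\[
U(q-\ell)^2>(1-\sigma)q^2-2q-\ell(1-\sigma)q+2\ell>(1-\sigma)q^2-4q .
\]
The bracket in (\ref{Lh}) is again positive. \hfill$\Box$

\medskip
The lemma orders the solutions. Take $\xi=\partial_b\chi=r+O(r^3)$ and put $J=Ar^2(h\xi'-\xi h')$. Then $J(0)=0$ and $J'=\xi Lh$. While $\xi>0$, the function $J$ is positive and increasing, so $\xi/h$ increases. Hence $\xi$ stays positive on $(0,\rho_b)$, and at fixed $r$
\begin{equation}
\partial_b\chi=\xi>0,\qquad\partial_bq=(\xi/h)_s=\frac{J}{wh^2}>0,\qquad\partial_b\ln\mu=-x\xi<0 .\label{order}
\end{equation}

Suppose that $b_1<b_2$ both lie in $B_0$. Let $r_*>0$ be the infimum of $r(\rho_b)$ over $b\in[b_1,b_2]$. For $r<r_*$, the values of $\chi$, $q$, $x=hq$ and $\mu$ for any such $b$ lie between their values for $b_1$ and $b_2$. By (b), the functions $\chi$, $q$ and $x$ for $b_2$ are bounded up to its horizon.

If both horizon radii exceeded $r_*$, all these solutions would stay in a compact subset of $\{\chi,x,\mu>0\}$ as $r\to r_*$. They would then continue to a common larger radius, contrary to the definition of $r_*$. So $\mu\to0$ as $r\to r_*$ for $b_1$ or for $b_2$.

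Integrating the last of equations (\ref{order}) in $b$ shows that $\ln\mu$ varies over $[b_1,b_2]$ by at most $x(b_2)\chi(b_2)$, which is bounded. Hence $\mu\to0$ uniformly in $b$. Since $r'=\exp(-\frac12\int x^2ds)$ is bounded below uniformly, $w=r\mu/r'\to0$ uniformly as well. Finally $J\ge c$ for $r\ge r_*/2$, by monotonicity in $r$ and continuity in $b$. Therefore
\[
q(b_2)-q(b_1)=\int_{b_1}^{b_2}\frac{J}{wh^2}\,db\longrightarrow\infty\qquad(r\to r_*).
\]
This contradicts the boundedness of $q(b_2)$ and completes the proof of (a).

For time-dependent fields write the metric as $-N^2\mu\,dt^2+dr^2/\mu+r^2d\Omega^2$. The equation for $\mu_s$ changes only by a term quadratic in $\chi_t$, so (\ref{dmu}) still holds. The scalar equation is
\[
\frac{r^2}{N}\Big(\frac{\chi_t}{N\mu}\Big)_t=\mu\chi_{ss}+(1-G)\chi_s-G_\chi ,
\]
and it linearizes to $r^2A^{-1}\xi_{tt}+L\xi=0$. By (\ref{cartan}) the torsion carries no further mode. After an integration by parts, the conserved energy is
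\begin{equation}
\int_0^{\rho_H}\Big[\frac{r^2}{A}\xi_t^2+Ar^2h^2\Big(\frac\xi h\Big)'^{\,2}+\frac{Lh}{h}\xi^2\Big]d\rho ,
\end{equation}
which is positive by Lemma 2. Consider a mode $e^{\gamma t}\xi(\rho)$ with ${\rm Re}\,\gamma>0$ that is regular at the centre and on the future horizon. Its profile vanishes like a positive power of $\rho_H-\rho$, so all boundary terms drop out. Multiplying its equation by $\bar\xi$ and integrating gives $\gamma^2<0$, a contradiction. This proves (c).

\section{Torsionic monopoles beyond the horizon.}

The region $\rho>\rho_H$ is a Kantowski--Sachs cosmology with time coordinate $\rho$. Such a region may recollapse, and the nodal Mexican hat solutions of \cite{BMP} are singular there. We show that the inequality $\ell_H(1-\sigma_H)<2$ prevents this.

By (\ref{Ap}), $A<0$ beyond the horizon. Put $E=G+\frac12|A|r^2\chi'^2$. Equation (\ref{e1}) gives
\[
\big(E-\sigma_H-r^2W_H\big)'=2rr'(W-W_H)+\tfrac12\chi'^2(Ar^2)' .
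\]
Just beyond the horizon $r'>0$ and $\chi>\chi_H$. As long as these inequalities hold, the right side is negative, so
\begin{equation}
\tfrac12|A|r^2\chi'^2+\sigma+r^2W<\sigma_H+r^2W_H .\label{en}
\end{equation}
The strict inequality would persist at a first return of $\chi$ to $\chi_H$, where it is impossible.

Next, $\ell(1-\sigma)<2$ for $\sigma\ge\sigma_H$, so $(1-\sigma)/W$ is decreasing while it is positive. Since $G_H>1$, we obtain $(1-\sigma)/W<r_H^2$, that is,
\begin{equation}
G-1>W\,(r^2-r_H^2)\ge0 .\label{G}
\end{equation}
The constraint $r'(rA)'=1-E<0$ now shows that $r'$ cannot vanish. So both inequalities persist. Moreover,
\begin{equation}
0<r'\le r/\rho\le1,\qquad|A'|\le2W(0)\rho,\qquad|A|\le W(0)\rho^2 .\label{growth}
\end{equation}
Together with (\ref{en}), these bounds exclude blow-up at finite $\rho$, and the solution exists for all $\rho$.

If $r$ were bounded, then $\sigma$ would be bounded by (\ref{en}). Equations (\ref{e4}) and (\ref{G}) would give $|A|rr'\ge c\rho$ for large $\rho$, and so $rr'\ge c/\rho$, a contradiction. Hence $r\to\infty$. If $\sigma$ were bounded, then $P'\le-cr^2$ for large $\rho$. Concavity of $r$ would give $-P\ge c\rho r^2$, and so $\chi'\ge c/\rho$, again a contradiction.

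To see that $\chi\to\infty$, let a dot denote $\sqrt{|A|}\,d/d\rho$, and put
\[
e=\frac E{r^2}=\tfrac12\dot\chi^2+\frac{\sigma}{r^2}+W,\qquad\Theta=\frac{\dot A}{2A}+\frac{2\dot r}{r}>0 .
\]
Equations (\ref{e1}) and (\ref{e5}) give $\dot e=-\Theta\dot\chi^2-2\sigma\dot r/r^3$ and $\Theta^2\ge e-r^{-2}$. Suppose that the unbounded function $\chi$ returns below a level $\chi_1-1$ at arbitrarily late times. Then the limit of $e$ exceeds the value of $W$ at $\chi_1$. During each late crossing of $[\chi_1,\chi_1+1]$, both $|\dot\chi|$ and $\Theta$ are therefore at least $c$. Each crossing lowers $e$ by a fixed amount, which is impossible because $e>0$. Hence $\chi\to\infty$ and $f\to\infty$.

The frame components of the Riemann tensor are linear combinations of
\[
A''=-2W-\frac{2A'r'}{r},\qquad\frac{A'r'}{r},\qquad\frac{Ar''}{r}=-\tfrac12A\chi'^2,\qquad\frac{1-Ar'^2}{r^2}.
\]
All are bounded, by (\ref{growth}) and the decrease of $e$. So is $a_\mu a^\mu=24(1-K^{-1})A\chi'^2$.

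Since $A$ has a single simple zero, Kruskal coordinates bring the metric to the form $-C\,dX\,dY+r^2d\Omega^2$, where $C>0$ and $\rho$ are analytic functions of $XY$. As in de Sitter space, there are two static regions with regular centres and two cosmological regions. Consider a geodesic with norm $-\epsilon$, energy $p$, angular momentum $j$ and affine parameter $\tau$. It satisfies
\[
\rho_\tau^2=p^2-A(\epsilon+j^2/r^2)\le{\rm const}\,(1+\rho^2).
\]
So $\rho$ has a finite limit as $\tau$ tends to any finite value. If the limit is $0$, the geodesic is near a regular centre with bounded velocity, and it extends. Otherwise we use $CX_\tau Y_\tau=\epsilon+j^2/r^2$ and the geodesic equation
\[
(CY_\tau)_\tau=\Big[X_\tau Y_\tau\,\frac{dC}{d(XY)}+j^2\,\frac{d(r^{-2})}{d(XY)}\Big]Y ,
\]
with the same equation for $X$. These are linear equations with bounded coefficients. Hence $X$, $Y$ and their derivatives stay bounded, and the geodesic extends. This proves (d) and ends the proof of Theorem 1.

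\section{Cho--Vilenkin monopoles with torsion.}

The potentials proposed in \cite{CV1} are
\begin{equation}
V=\lambda M^4\cosh^{-2}(f/M),\qquad V=\frac{\lambda M^{4+n}}{M^n+f^n}.\label{CV}
\end{equation}
The first satisfies (A), and so does the second for $n=2$, which is the case integrated in \cite{CV2}. Both have $\ell(0)=2/M^2$. For any coupling obeying (B), the monopole therefore exists exactly when $M<\sqrt{3/16\pi}\,m_p$, where $m_p=G_N^{-1/2}$.

Every tail $V\sim f^{-n}$ with $n>0$ is covered by $W=W(0)(1+\sigma/M^2)^{-n/2}$, for which $\ell=n/(M^2+\sigma)$. The monopole exists exactly when $M^2<3n/4$, and (\ref{bounds}) gives
\begin{equation}
\frac{n-2M^2}{n+2}<\sigma_H<\frac{3n}2-M^2 .
\end{equation}
Thus the field at the horizon stays Planckian as $M\to0$, as observed numerically in \cite{CV2}. For $n=2$, (\ref{bounds}) also gives $\frac12<\sqrt\lambda M^3r_H<3$. At $M=10^{-2}m_p$ the bound on the field is $0.14<f_H/m_p<0.35$. The values reported in \cite{CV2} are $f_H/m_p=0.18$ and, in our units, $\sqrt\lambda M^3r_H=0.98$.

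For $n>2$ the second potential in (\ref{CV}) has $\ell(0)=0$ and violates (A). Nonsingular monopoles nevertheless exist, which shows that (A) cannot be dropped from the criterion in Theorem 1.

\begin{theorem}
Let $V=\lambda M^{4+n}/(M^n+f^n)$ with even $n\ge4$, and assume (B). For all sufficiently small $M$ there is a monopole with properties (b) and (d).
\end{theorem}

\noindent{\it Proof.} Rescale lengths so that $W(0)=1$. The inequality $\ell(1-\sigma)\ge2$ is equivalent to
\[
\sigma^{n/2-1}\big[n-(n+2)\sigma\big]\ge2M^n .
\]
For small $M$ it holds exactly on an interval $[\sigma_-,\sigma_+]$, with $\sigma_-=o(M^2)$ and $\sigma_+\to n/(n+2)$. In Lemma 1, in the large $b$ argument and in section 5, the monotonicity of $\ell$ served only to show that $\ell(1-\sigma)<2$ for all $\sigma\ge\sigma(\rho_b)$ when $b\in B_0$. It is therefore enough to find $b_0\in B_-$ such that $\sigma(\rho_b)>\sigma_+$ for every $b\ge b_0$ in $B_0$.

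Put $\chi=M\tilde\chi$ and $(\rho,r)=(M/b)(\tilde\rho,\tilde r)$. The initial slope becomes $1$, and the equations are analytic in $(M,b^{-2})$, including at zero. At $M=0$ space is flat. Setting $\tilde\rho=b^{2/n}y$ and $\tilde\chi=b^{2/n}u$ then gives
\[
(y^2u_y)_y=2u-\frac{n\,y^2u^{n-1}}{(1+b^2u^n)^2},\qquad u_y(0)=1 .
\]
At $b=0$ the function $u$ cannot increase forever, since the right side would tend to $-\infty$. The first zero of $u_y$ is simple, as in (\ref{trans}), and so it persists for a small $b_0>0$. Hence $b_0\in B_-$ for all small $M$.

For $b\ge b_0$ and $M\le1$, the parameters $(M,b^{-2})$ lie in a compact set. By the local result at the centre, there is a $\delta>0$, independent of them, such that $A,r',\chi'>0$ and $q<2$ until $\sigma$ exceeds $\delta M^2$. For small $M$ we have $\sigma_-<\delta M^2$. Hence $P-\Lambda w<0$ when $\sigma$ reaches $\sigma_-$. By (\ref{I2}) this quantity decreases while $\sigma\le\sigma_+$. So $P=w=0$ is possible only at $\sigma>\sigma_+$. \hfill$\Box$

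\medskip
We end by comparing with \cite{GA}. There the component $T_{r\theta\phi}$ is prescribed, while here the Cartan equation selects $T_{t\theta\phi}$, so the two models differ. The torsion (\ref{cartan}) is the gradient of a smooth function. It vanishes at the centre and has no string singularity. The inequality (\ref{Ap}) is exact, so this torsion cannot make the monopole attractive, however strong the coupling. Under (A) it does not move the existence threshold either. We have not treated domain walls or nonspherical perturbations, and we make no claim of uniqueness or stability in Theorem 2.

\end{document}
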